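\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\wf}{\mathfrak{f}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title[A short proof of Mizuno's conjectures]{A Short Proof of Mizuno's Conjectures on Rank Three Nahm Sums of Index $(1,2,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Wang and L.~Wang settled the modularity of Mizuno's fifteen examples of rank three Nahm sums of index $(1,2,2)$, and proved his transformation formulas for a related pair of vector-valued functions. We give a short proof of both results from classical identities, without computer algebra. One two-term recurrence supplies every Bailey pair that is needed. The two sums of mixed weight are evaluated by a first order $q$-difference equation, and the transformation formulas follow from a single Poisson summation.
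\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}
Throughout, $q=e^{2\pi\ii\tau}$ with $\operatorname{Im}\tau>0$, and $q^\lambda$ means $e^{2\pi\ii\lambda\tau}$. For $0\le n\le\infty$ we write
\begin{gather*}
(a;q)_n:=\prod_{0\le k<n}(1-aq^k),\qquad (a_1,\dots,a_m;q)_n:=(a_1;q)_n\cdots(a_m;q)_n,\\
J_m:=(q^m;q^m)_\infty,\qquad J_{a,m}:=(q^a,q^{m-a},q^m;q^m)_\infty .
\end{gather*}

The prototypes of modular $q$-hypergeometric series occur in the Rogers--Ramanujan and G\"ollnitz--Gordon identities \cite[Eqs.\ (14), (18), (34), (36)]{Slater1952}: for $\epsilon\in\{0,1\}$,
\begin{equation}\label{RR}
\sum_{n\ge0}\frac{q^{n^2+\epsilon n}}{(q;q)_n}=\frac{J_{2-\epsilon,5}}{J_1},\qquad
\sum_{n\ge0}\frac{q^{n^2+2\epsilon n}(-q;q^2)_n}{(q^2;q^2)_n}=\frac{J_{3-2\epsilon,8}}{J_{1,4}}.
\end{equation}
Let $k\ge2$, $1\le a\le k$ and $N_j=n_j+\dots+n_{k-1}$. Put $Q_{k,0}:=0$ and
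\[
Q_{k,a}(x):=\sum_{n_1,\dots,n_{k-1}\ge0}
\frac{x^{N_1+\dots+N_{k-1}}q^{N_1^2+\dots+N_{k-1}^2+N_a+\dots+N_{k-1}}}{(q;q)_{n_1}\cdots(q;q)_{n_{k-1}}}.
\]
Andrews \cite{Andrews1974} showed that
\begin{equation}\label{AG}
Q_{k,a}(x)-Q_{k,a-1}(x)=(xq)^{a-1}Q_{k,k+1-a}(xq),\qquad Q_{k,a}(1)=\frac{J_{a,2k+1}}{J_1}.
\end{equation}
The second formula is the Andrews--Gordon identity. Of Bressoud's analogue for even moduli \cite{Bressoud} we need the two cases
\begin{equation}\label{Br}
\sum_{i,j\ge0}\frac{q^{(i+j)^2+j^2+\epsilon(i+2j)}}{(q;q)_i(q^2;q^2)_j}=\frac{J_{3-2\epsilon,6}}{J_1},\qquad \epsilon\in\{0,1\}.
\end{equation}

A series is called \emph{modular} if, as a function of $\tau$, it is invariant under a subgroup of finite index in $\mathrm{SL}(2,\mathbb Z)$. Nahm's problem asks which multiple sums resembling $Q_{k,a}(1)$ are modular up to a rational power of $q$; see Zagier \cite{Zagier}. Mizuno \cite{Mizuno} extended the question to the sums
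\[
f_{A,b,c,d}(q):=\sum_{n\in\mathbb Z_{\ge0}^r}\frac{q^{\frac12n^{\mathrm T}ADn+n^{\mathrm T}b+c}}{(q^{d_1};q^{d_1})_{n_1}\cdots(q^{d_r};q^{d_r})_{n_r}},
\]
where $D=\operatorname{diag}(d_1,\dots,d_r)$ and $AD$ is symmetric and positive definite. For $d=(2,2,1)$ he listed fifteen matrices, each with several vectors $b$, as candidates for modularity \cite[Table 3]{Mizuno}. With $n=(k,j,i)^{\mathrm T}$ and $c=0$ these are the sums of \emph{index $(1,2,2)$}
\[
f_b=f_b(q):=\sum_{i,j,k\ge0}\frac{q^{\frac12n^{\mathrm T}ADn+b_1k+b_2j+b_3i}}{(q;q)_i(q^2;q^2)_j(q^2;q^2)_k}
\]
whose data appear in Table \ref{tab}. The numbering is that of \cite{WW}.

\begin{table}[htbp]
\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l}\hline
No.& $\frac12n^{\mathrm T}ADn$ & $b=(b_1,b_2,b_3)$\\ \hline
1&$i^2+2ij+2j^2+ik+k^2$&$(0,0,0),(1,0,0),(1,0,1),(1,2,2)$\\
7&$\frac12(i+2j)^2+\frac14(i+2k)^2+2jk$&$(0,0,0),(1,0,\frac12),(1,2,\frac32)$\\
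8&$\frac12(i+2j)^2+\frac14(i+2k)^2+\frac12i^2$&$(0,0,-\frac12),(1,0,-1),(1,0,0),(1,2,1)$\\ \hline
2&$\frac12i^2+\frac12(i+2j)^2+(i+2j)k+k^2$&$(0,0,-\frac12),(1,0,-\frac12),(1,2,\frac12)$\\
9&$\frac12i^2+\frac34(i+2j)^2+(i+2j)k+k^2$&$(0,-1,-1),(1,-2,-\frac32),(1,0,-\frac12)$\\
11&$\frac12i^2+\frac12(i+2j)^2+(i+2j+2k)^2$&$(0,-1,-1),(2,1,0)$\\ \hline
3&$\frac12i^2+(i+2j)^2+2jk+k^2$&$(1,0,-\frac12),(1,4,\frac32)$\\
6&$\frac12i^2+2i(j+k)+4(j+k)^2+j^2$&$(0,0,\frac12),(4,4,\frac12)$\\ \hline
4&$(i+j)^2+(j+k)^2+k^2$&$(0,1,0),(2,1,0),(2,3,1)$\\ \hline
5&$\frac12i^2+k^2+(i+2j+k)^2$&$(-1,-2,-\frac32),(0,-1,-1),(-1,0,\frac12),$\\
&&$(1,0,-\frac12),(0,0,-\frac12),(0,2,\frac32),(2,2,\frac12),$\\
&&$(0,0,0),(1,0,\frac12),(3,4,\frac52)$\\ \hline
10&$j^2+k^2+\frac12(j+k)^2+i(j+k)+\frac12i^2$&$\langle-1,\frac12\rangle,\langle0,\frac12\rangle,\langle1,\frac12\rangle,\langle0,0\rangle,\langle1,1\rangle$\\
12&$j^2+k^2+\frac12(j+k)^2+i(j+k)+\frac34i^2$&$\langle0,-\frac12\rangle,\langle0,0\rangle,\langle1,\frac12\rangle$\\
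13&$j^2+k^2+\frac12(j+k)^2+2i(j+k)+2i^2$&$\langle0,0\rangle,\langle0,1\rangle,\langle1,2\rangle$\\
14&$j^2+k^2+\frac32(j+k)^2+i(j+k)+\frac12i^2$&$\langle0,\frac12\rangle,\langle2,\frac12\rangle$\\
15&$j^2+k^2+\frac32(j+k)^2+2i(j+k)+i^2$&$\langle0,0\rangle,\langle1,0\rangle,\langle2,1\rangle$\\ \hline
\end{tabular}
\vspace{2mm}
\caption{Mizuno's examples. The symbol $\langle u,v\rangle$ stands for the two vectors $(u\mp\frac12,u\pm\frac12,v)$.}\label{tab}
\end{table}

The three theorems of this section are due to B.~Wang and L.~Wang \cite{WW}. Our purpose is to prove them more simply. The first decides every case in the table.

\begin{theorem}\label{thm-main}
For each sum $f_b$ in Table \ref{tab} there is a rational $c$ such that $q^cf_b$ is modular, apart from two sums in Example 5. These are
\begin{equation}\label{mixed}
f_{(1,0,1/2)}=\frac14\Big(3\frac{J_2}{J_1}+\frac{J_1^3}{J_2}\Big),\qquad
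f_{(3,4,5/2)}=\frac1{4q}\Big(\frac{J_2}{J_1}-\frac{J_1^3}{J_2}\Big).
\end{equation}
After multiplication by $q^{1/24}$ and $q^{25/24}$, respectively, they are sums of modular forms of weights $0$ and $1$.
\end{theorem}

The other two concern Example 1 and the transpose of its matrix. Let
\begin{align*}
G(u,v,w)&:=\sum_{i,j,k\ge0}\frac{q^{i^2+2ij+2j^2+ik+k^2}u^iv^jw^k}{(q;q)_i(q^2;q^2)_j(q^2;q^2)_k},\\
F(u,v,w)&:=\sum_{i,j,k\ge0}\frac{q^{\frac12i^2+j^2+2k^2+ik+2jk}u^iv^jw^k}{(q;q)_i(q;q)_j(q^2;q^2)_k}.
\end{align*}

\begin{theorem}\label{thm-prod}
With $T_a(q):=(q^a,q^{11-a},q^{11};q^{11})_\infty$ we have
\begin{align*}
G(1,1,1)&=\frac{T_5(q^4)}{J_{1,4}}+q\frac{T_1(-q)}{J_{2,4}},&
G(1,1,q)&=q\frac{T_3(q^4)}{J_{1,4}}+\frac{T_5(-q)}{J_{2,4}},\\
G(q,1,q)&=q^2\frac{T_2(q^4)}{J_{1,4}}+\frac{T_4(-q)}{J_{2,4}},&
G(q^2,q^2,q)&=q^3\frac{T_1(q^4)}{J_{1,4}}+\frac{T_2(-q)}{J_{2,4}},
\end{align*}
and
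\begin{align}
G(q,1,1)+G(q^3,q^2,q)&=\frac{T_4(q^4)}{J_{1,4}}+\frac{T_3(-q)}{J_{2,4}},\notag\\
G(1,1,q)+qG(q,1,q)-G(q^2,1,q)&=q\big(G(q,1,1)+G(q^3,q^2,q)\big).\label{companion}
\end{align}
\end{theorem}

Let $F_\sigma$ and $G_\sigma$ be the subsums of $F$ and $G$ over $i\equiv\sigma\pmod2$, and set
\[
g(\tau):=\begin{pmatrix}q^{-5/88}F_0(1,1,1)\\ q^{-1/88}F_1(1,1,q)\\ q^{7/88}\big(F_1(1,q,q)+qF_1(q,q^2,q^3)\big)\\ q^{19/88}F_0(1,q,q^2)\\ q^{35/88}F_0(q,q,q^2)\end{pmatrix},
\]
\[
V(\tau):=\begin{pmatrix}q^{-7/88}G_0(1,1,1)\\ q^{25/88}\big(G_0(q,1,1)+G_1(q^3,q^2,q)\big)\\ q^{1/88}G_1(1,1,q)\\ q^{9/88}G_1(q,1,q)\\ q^{49/88}G_1(q^2,q^2,q)\end{pmatrix}.
\]
Erasing the subscripts of $F$ and $G$ turns $g$ into a vector $U$ and $V$ into a vector $g^\vee$. Put $U^*:=2g-U$ and $V^*:=g^\vee-V$. Finally, with $\omega_k=\sin(k\pi/11)$, let
\[
S:=\sqrt{\frac2{11}}\Big(\cos\frac{(2j-1)(2\ell-1)\pi}{22}\Big)_{j,\ell=1}^5
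=\sqrt{\frac2{11}}\begin{pmatrix}
\omega_5&\omega_4&\omega_3&\omega_2&\omega_1\\
\omega_4&\omega_1&-\omega_2&-\omega_5&-\omega_3\\
\omega_3&-\omega_2&-\omega_4&\omega_1&\omega_5\\
\omega_2&-\omega_5&\omega_1&\omega_3&-\omega_4\\
\omega_1&-\omega_3&\omega_5&-\omega_4&\omega_2\end{pmatrix}.
\]

\begin{theorem}\label{thm-tran}
Let $\tau'=-1/(2\tau)$. Then
\begin{align*}
V(\tau')&=SU(\tau),& V^*(\tau')&=SU^*(\tau),& g^\vee(\tau')&=2Sg(\tau),\\
U(\tau')&=2SV(\tau),& U^*(\tau')&=2SV^*(\tau),& g(\tau')&=Sg^\vee(\tau).
\end{align*}
\end{theorem}
The last column is Mizuno's conjecture \cite[Eq.\ (54)]{Mizuno}.

The proofs in \cite{WW} use some twenty Bailey pairs, two of them verified by computer. They also draw on a number of recent rank two identities and on the evaluation of $U$ in \cite{WW-I}. Du, Ji, Shen and Xu \cite{DJSX} have since extended Examples 1 and 8 and the transformation formulas to every rank, and Chen and Yin \cite{CY} found sum sides for the remaining components of the resulting vectors. Those papers aim at generality. They also evaluate the even and odd parts of a sum by different Bailey pairs, and their families do not include Examples 4 and 5. We know of no proof of all of Theorem \ref{thm-main} other than the original one.

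Our proof is simpler in three places.
\begin{enumerate}
\item One recurrence (Lemma \ref{lem-rec}) replaces all the Bailey pairs. It links even and odd indices, so that both are evaluated together. It covers Examples 1, 2, 7, 8, 9 and 12, as well as the vector $U$.
\item The formulas \eqref{mixed} become the case $x=1$ of a first order $q$-difference equation (Lemma \ref{lem-mixed}). No Bailey pair or creative telescoping is involved.
\item The vectors $U,V$ and $U^*,V^*$ consist of theta series twisted by the primitive odd characters modulo $4$ and $8$, respectively. One Poisson summation (Lemma \ref{lem-theta}) therefore transforms both pairs. This avoids the composite transformation and the quadratic Gauss sums modulo $11$ used in \cite{WW}.
\end{enumerate}
We assume only \eqref{RR}--\eqref{Br} and the textbook facts stated in Section \ref{sec-pre}.

Several ideas are borrowed. Up to normalization, the sums in Lemma \ref{lem-rec} are linear combinations of the polynomials of Andrews, Baxter and Forrester \cite{ABF,FB}, and the use of recurrences for such polynomials goes back to Schur. Foda and Quano \cite{FQ} read these polynomials as Bailey pairs; see also \cite{BMS,Warnaar}. Separated by parity, the pairs in Lemma \ref{lem-seed} are pairs from Slater's groups A, C and G \cite{Slater1951}, or variants of the kind found in \cite{WW}. The passage from Example 7 to Example 8, the reductions by finite sums, and the treatment of Example 4 are shortened forms of arguments in \cite{WW}. The functional used for Example 5 is the constant term of \cite{WW} in another notation.

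Section \ref{sec-pre} contains the recurrence and the theta transformation. Section \ref{sec-exam} goes through Table \ref{tab} and proves the three theorems.

\section{Preliminaries}\label{sec-pre}
\subsection{Auxiliary identities and Bailey pairs}
We use the $q$-binomial theorem (including its case $a=0$), Euler's identity and the Jacobi triple product \cite[(II.1)--(II.3), (II.28)]{GR}:
\begin{gather*}
\sum_{n\ge0}\frac{(a;q)_nz^n}{(q;q)_n}=\frac{(az;q)_\infty}{(z;q)_\infty}\quad(|z|<1),\qquad
\sum_{n\ge0}\frac{q^{\binom n2}z^n}{(q;q)_n}=(-z;q)_\infty,\\
\sum_{n\in\mathbb Z}(-z)^nq^{\binom n2}=(z,q/z,q;q)_\infty.
\end{gather*}
Comparing coefficients of $z^n$ in
\begin{gather*}
\frac{(-z;q)_\infty}{(z^2;q^2)_\infty}=\frac1{(z;q)_\infty},\qquad
(-q^{1/2}z,-q^{3/2}z;q^2)_\infty=(-q^{1/2}z;q)_\infty,\\
\frac{(-z;q)_\infty}{(z^2;q^4)_\infty}=\frac{(-qz;q^2)_\infty}{(z;q^2)_\infty}
\end{gather*}
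gives
\begin{gather}
\sum_{i+2j=n}\frac{q^{\binom i2}}{(q;q)_i(q^2;q^2)_j}=\frac1{(q;q)_n},\label{fin1}\\
\sum_{j+k=n}\frac{q^{j^2+k^2\pm(j-k)/2}}{(q^2;q^2)_j(q^2;q^2)_k}=\frac{q^{n^2/2}}{(q;q)_n},\label{fin2}\\
\sum_{i+2j=n}\frac{q^{\binom i2}}{(q;q)_i(q^4;q^4)_j}=\sum_{j+k=n}\frac{q^{j^2}}{(q^2;q^2)_j(q^2;q^2)_k}=\frac{(-q;q^2)_n}{(q^2;q^2)_n}.\label{fin3}
\end{gather}

For a sequence $(\beta_i)_{i\ge0}$ define
\[
\Sigma_1[\beta_i]:=\sum_{i\ge0}q^{i^2/2}\beta_i,\qquad
\Sigma_2[\beta_i]:=\sum_{i\ge0}\phi_i\beta_i,\qquad\text{where}\quad
\phi_i:=\sum_{j\ge0}\frac{q^{i^2+2ij+2j^2}}{(q^2;q^2)_j}.
\]
Directly from the definition,
\begin{equation}\label{shift}
\sum_{j\ge0}\frac{q^{i^2+2ij+2j^2+2h(i+j)}}{(q^2;q^2)_j}=q^{-h^2}\phi_{i+h}.
\end{equation}
The following is the weak form of Bailey's lemma, written so as to allow both parities.

\begin{lemma}\label{lem-Bailey}
Let $(\alpha_r)_{r\in\mathbb Z}$ be bounded, and let
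\[
\beta_i=\sum_{\substack{\mu,\nu\ge0\\ \mu+\nu=i}}\frac{\alpha_{\mu-\nu}}{(q^2;q^2)_\mu(q^2;q^2)_\nu}.
\]
Then $\Sigma_t[\beta_i]=J_2^{-1}\sum_{r\in\mathbb Z}q^{tr^2/2}\alpha_r$ for $t=1,2$. This remains true if $i$ and $r$ are restricted to the same class modulo $2$.
\end{lemma}
\begin{proof}
For $r\ge0$, a limiting case of the $q$-Chu--Vandermonde sum \cite[(II.7)]{GR} and its limit as $n\to\infty$ read
\begin{align*}
\sum_{\nu=0}^n\frac{q^{2\nu(\nu+r)}}{(q^2;q^2)_\nu(q^2;q^2)_{\nu+r}(q^2;q^2)_{n-\nu}}&=\frac1{(q^2;q^2)_n(q^2;q^2)_{n+r}},\\
\sum_{\nu\ge0}\frac{q^{2\nu(\nu+r)}}{(q^2;q^2)_\nu(q^2;q^2)_{\nu+r}}&=\frac1{J_2}.
\end{align*}
By absolute convergence we may collect the terms containing $\alpha_{r}$, or equally $\alpha_{-r}$. They have $i=2\nu+r$ with $\nu\ge0$, so that $i^2/2=r^2/2+2\nu(\nu+r)$. The second formula now gives the case $t=1$. For $t=2$ put $n=\nu+j$. Then $i^2+2ij+2j^2=r^2+2\nu(\nu+r)+2n(n+r)$, and we apply the two formulas in turn.
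\end{proof}

Let $p,m$ be positive integers, and let $\psi:\mathbb Z\to\mathbb C$ satisfy
\begin{equation}\label{psi}
\psi(-n)=\psi(n+p)=-\psi(n).
\end{equation}
The values of $\psi$ may depend on $\tau$. For $s\in\mathbb Z$ put $B_{-1}(s):=0$ and
\[
B_i(s):=\sum_{\substack{\mu,\nu\ge0\\ \mu+\nu=i}}\frac{\psi(mr+s)\,q^{r(mr+2s)/(2p)}}{(q^2;q^2)_\mu(q^2;q^2)_\nu},\qquad r=\mu-\nu.
\]

\begin{lemma}\label{lem-rec}
We have $B_0(s)=\psi(s)$ and $B_i(-s)=-B_i(s)$. For $i\ge0$,
\begin{equation}\label{rec}
B_i(s)=q^iB_i(p-s)+q^{(m-2s)/(2p)}B_{i-1}(s-m).
\end{equation}
Moreover, for $t=1,2$ and $M=m+tp$,
\begin{equation}\label{master}
q^{s^2/(2pM)}\,\Sigma_t[B_i(s)]=\frac1{J_2}\sum_{r\in\mathbb Z}\psi(mr+s)\,q^{(Mr+s)^2/(2pM)}.
\end{equation}
\end{lemma}
\begin{proof}
Exchanging $\mu$ and $\nu$ shows that $B_i$ is odd. Now multiply the summand by $1=q^{i-r}+(1-q^{2\nu})$. The first term contributes $-q^iB_i(s-p)=q^iB_i(p-s)$. In the second, replace $\nu$ by $\nu+1$, and hence $r$ by $r-1$. Since
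\[
(r-1)\big(m(r-1)+2s\big)=r\big(mr+2(s-m)\big)+m-2s,
\]
we obtain \eqref{rec}. Formula \eqref{master} is Lemma \ref{lem-Bailey} after completing the square.
\end{proof}

Two sequences will occur repeatedly. They are given by $X_{-1}=Y_{-1}=0$ and
\begin{equation}\label{XY}
\begin{split}
X_i&:=\frac1{(q;q)_i}\sum_{k\ge0}\frac{q^{k^2+ik}}{(q^2;q^2)_k}=\frac{(-q^{i+1};q^2)_\infty}{(q;q)_i},\\
Y_i&:=\frac1{(q;q)_i}\sum_{k\ge0}\frac{q^{k^2+ik+k}}{(q^2;q^2)_k}=\frac{(-q^{i+2};q^2)_\infty}{(q;q)_i}.
\end{split}
\end{equation}
The products show that
\begin{equation}\label{XYrec}
(1-q^i)X_i=Y_{i-1},\qquad(1-q^{2i})Y_i=X_{i-1}.
\end{equation}
A function satisfying \eqref{psi} is freely determined by $\psi(1)=\psi(3)$ and $\psi(2)$ when $p=4$, and by $\psi(1)=\psi(2)$ when $p=3$.

\begin{lemma}\label{lem-seed}
\textup{(I)} If $(p,m)=(4,3)$, $\psi(1)=Y_0$ and $\psi(2)=-q^{-1/8}X_0$, then
\begin{gather*}
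B_i(1)=Y_i,\quad B_i(2)=-q^{-1/8}X_i,\quad B_i(3)=q^iY_i,\quad B_i(4)=q^{-5/8}Y_{i-1},\\
B_i(5)=-q^iY_i-q^{-1}X_{i-1},\qquad B_i(6)=q^{-1/8}(q^iX_i+q^{i-2}Y_{i-1}).
\end{gather*}
\textup{(II)} If $(p,m)=(4,1)$, $\psi(1)=Y_0$ and $\psi(2)=q^{-1/8}X_0$, then
\begin{gather*}
B_i(1)=q^{i^2/4}Y_i,\qquad B_i(2)=q^{i^2/4-i/2-1/8}X_i,\\
B_i(3)=q^{i^2/4-i}Y_i,\qquad B_i(4)=q^{-7/8}B_{i-1}(3).
\end{gather*}
\textup{(III)} If $(p,m)=(3,1)$ and $\psi(1)=1$, then
\[
B_i(1)=\frac{q^{i^2/2}}{(q^2;q^2)_i},\qquad B_i(2)=\frac{q^{i^2/2-i}}{(q^2;q^2)_i},\qquad B_i(3)=q^{-5/6}B_{i-1}(2).
\]
\end{lemma}
\begin{proof}
Note that $B_i(0)=0$. In case (I), the instances $s=3,2,1$ of \eqref{rec} give $B_i(3)=q^iB_i(1)$ and
\[
(1-q^i)B_i(2)=-q^{-1/8}B_{i-1}(1),\qquad(1-q^{2i})B_i(1)=-q^{1/8}B_{i-1}(2).
\]
In case (II), the instances $s=1,2,3$ give $B_i(1)=q^iB_i(3)$ and
\[
(1-q^i)B_i(2)=q^{-3/8}B_{i-1}(1),\qquad(1-q^{2i})B_i(3)=q^{-5/8}B_{i-1}(2).
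\]
In case (III), the instances $s=1,2$ give $B_i(1)=q^iB_i(2)$ and
\[
(1-q^{2i})B_i(2)=q^{-1/2}B_{i-1}(1).
\]
The formulas with $s<p$ hold at $i=0$, so they follow by induction, using \eqref{XYrec}. Each formula with $s\ge p$ is one further instance of \eqref{rec}.
\end{proof}

\subsection{Facts about theta series}
Let $\eta(\tau):=q^{1/24}J_1$. We normalize Weber's functions as in \cite{WW}:
\[
\wf(\tau):=q^{-1/48}(-q^{1/2};q)_\infty,\quad \wf_1(\tau):=q^{-1/48}(q^{1/2};q)_\infty,\quad \wf_2(\tau):=q^{1/24}(-q;q)_\infty.
\]
They are eta quotients of weight $0$, and
\begin{equation}\label{Weber}
\eta(-1/\tau)=\sqrt{-\ii\tau}\,\eta(\tau),\qquad \wf(-1/\tau)=\wf(\tau),\qquad \wf_2(-1/\tau)=\wf_1(\tau)/\sqrt2.
\end{equation}
If $h$ is periodic and $\lambda>0$ is rational, then $\sum_{n\in\mathbb Z}h(n)q^{\lambda n^2}$ is a modular form of weight $1/2$ on a congruence subgroup \cite[\S2]{Shimura}. By the triple product, $J_m$ and $J_{a,m}$ are such series up to a power of $q$. Thus a quotient of these symbols with equally many factors above and below is modular up to a power of $q$. This applies in particular to $(-1;q)_\infty$, $(-q^{1/2};q)_\infty$ and $(-q;q)_\infty$. Replacing $q$ by a positive rational power of $q$ preserves modularity.

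Let $\chi_4$ and $\chi_8$ be the characters that vanish at even integers and are given for odd $n$ by
\begin{equation}\label{chi}
\chi_4(n)=(-1)^{(n-1)/2},\qquad\chi_8(n)=(-1)^{(n^2-1)/8}\chi_4(n).
\end{equation}
We read $\chi_4(n/2)$ as $0$ for odd $n$. In cases (I) and (II) of Lemma \ref{lem-seed} we then have
\begin{equation}\label{psichi}
\frac{\psi(n)}{J_2}=\frac{\wf_2(2\tau)\chi_8(n)\mp\wf(2\tau)\chi_4(n/2)}{\eta(2\tau)},
\end{equation}
with the upper sign in case (I). In case (III), $\psi$ does not depend on $\tau$. Hence \eqref{master} has the following consequence.

\begin{corollary}\label{cor-mod}
In each case of Lemma \ref{lem-seed}, all the series $\Sigma_1[B_i(s)]$ and $\Sigma_2[B_i(s)]$ are modular up to a power of $q$.
\end{corollary}

For $N\in\{4,8\}$ define
\[
\theta_{N,a}(\tau):=\sum_{n\equiv a\ (\mathrm{mod}\ 11)}\chi_N(n)\,q^{n^2/(22N)},
\]
which is an odd function of $a$ modulo $11$. Put
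\[
(e_1,\dots,e_5):=(1,-3,5,-7,9).
\]
The numbers $\pm e_\ell$ represent the nonzero classes modulo $11$. Since $e_je_\ell\equiv1\pmod4$ and $\frac6{11}=\frac12+\frac1{22}$,
\begin{equation}\label{Ssine}
S_{j\ell}=\sqrt{\frac2{11}}\,\sin\frac{6\pi e_je_\ell}{11}.
\end{equation}
Orthogonality of the finite sine transform therefore gives $2S^2=I$.

\begin{lemma}\label{lem-theta}
For $1\le j\le5$,
\begin{align*}
\theta_{4,e_j}(-1/\tau)&=\sqrt{-2\ii\tau}\sum_{\ell=1}^5S_{j\ell}\,\theta_{4,e_\ell}(\tau),\\
\theta_{8,-2e_j}(-1/\tau)&=\sqrt{-2\ii\tau}\sum_{\ell=1}^5S_{j\ell}\,\theta_{8,e_\ell}(\tau).
\end{align*}
\end{lemma}
\begin{proof}
For $h$ of period $K$, Poisson summation states that
\[
\sum_{n\in\mathbb Z}h(n)e^{-\pi\ii n^2/(K\tau)}=\sqrt{-\ii\tau}\sum_{n\in\mathbb Z}\hat h(n)e^{\pi\ii n^2\tau/K},\qquad
\hat h(n):=\frac1{\sqrt K}\sum_{k\bmod K}h(k)e^{2\pi\ii kn/K}.
\]
Take $K=11N$, and let $h$ equal $\chi_N$ on the class $Nv$ modulo $11$ and vanish elsewhere. Its support lies in the classes $k=Nv+11u$ with $u$ modulo $N$, so
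\[
\hat h(n)=\frac{\chi_N(11)e^{2\pi\ii vn/11}}{\sqrt{11N}}\sum_{u\bmod N}\chi_N(u)e^{2\pi\ii un/N}.
\]
The last sum is $2\ii\sin\frac{\pi n}2$ for $N=4$ and $2\ii(\sin\frac{\pi n}4+\sin\frac{3\pi n}4)$ for $N=8$. In both cases it equals $\ii\sqrt N\chi_N(n)$. Pairing the classes $n\equiv\pm e_\ell$, we get
\[
\theta_{N,Nv}(-1/\tau)=-\chi_N(11)\,\frac{2\sqrt{-\ii\tau}}{\sqrt{11}}\sum_{\ell=1}^5\sin\frac{2\pi ve_\ell}{11}\;\theta_{N,e_\ell}(\tau).
\]
For $N=4$ take $v=3e_j$, so that $Nv\equiv e_j$, and note $\chi_4(11)=-1$. For $N=8$ take $v=-3e_j$, so that $Nv\equiv-2e_j$, and note $\chi_8(11)=1$. Now use \eqref{Ssine}.
\end{proof}

\section{Mizuno's rank three Nahm sums of index $(1,2,2)$}\label{sec-exam}
The subsections below cover Table \ref{tab} and together prove Theorem \ref{thm-main}. The letter $\epsilon$ always takes the values $0$ and $1$.

\subsection{Examples 1, 7 and 8}
\subsubsection{Example 1}
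Here $B_i(s)$ is as in case (I) of Lemma \ref{lem-seed}. Up to powers of $q$, the four sums of this example are components of $g^\vee=V+V^*$. Their modularity is therefore contained in the next result.

\begin{theorem}\label{thm-UV}
For $1\le\ell\le5$,
\begin{align*}
V_\ell(\tau)&=\frac{\wf(2\tau)}{\eta(2\tau)}\,\theta_{4,e_\ell}(4\tau),&
V^*_\ell(\tau)&=\frac{\wf_2(2\tau)}{\eta(2\tau)}\,\theta_{8,-2e_\ell}(2\tau),\\
U_\ell(\tau)&=\frac{\wf(\tau)}{\eta(\tau)}\,\theta_{4,e_\ell}(\tau/2),&
U^*_\ell(\tau)&=\frac{\wf_1(\tau)}{\eta(\tau)}\,\theta_{8,e_\ell}(\tau).
\end{align*}
\end{theorem}
\begin{proof}
Write $\Sigma_2[B_i(s)]=P_s+P_s^*$, where $P_s$ collects the terms with $i\equiv s\pmod2$. In \eqref{master} we have $M=11$ and $\psi(3r+s)=\psi(n)$ for $n=11r+s$. By the last assertion of Lemma \ref{lem-Bailey}, $P_s$ corresponds to even $n$ and $P_s^*$ to odd $n$. We insert \eqref{psichi} and write an even $n$ as $-2n'$, so that $n'\equiv5s\pmod{11}$. This gives
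\begin{equation}\label{P}
q^{s^2/88}P_s=\frac{\wf(2\tau)}{\eta(2\tau)}\,\theta_{4,5s}(4\tau),\qquad
q^{s^2/88}P^*_s=\frac{\wf_2(2\tau)}{\eta(2\tau)}\,\theta_{8,s}(2\tau).
\end{equation}

(1) \emph{The vectors $V$ and $V^*$.} Sum $G$ over $k$ by \eqref{XY} and over $j$ by \eqref{shift}:
\begin{alignat*}{2}
G(1,1,1)&=\Sigma_2[X_i]&&=q^{1/8}\Sigma_2[B_i(-2)],\\
G(q,1,1)+G(q^3,q^2,q)&=\Sigma_2[q^iX_i+q^{i-2}Y_{i-1}]&&=q^{1/8}\Sigma_2[B_i(6)],\\
G(1,1,q)&=\Sigma_2[Y_i]&&=\Sigma_2[B_i(1)],\\
G(q,1,q)&=\Sigma_2[q^iY_i]&&=\Sigma_2[B_i(3)],\\
G(q^2,q^2,q)&=\Sigma_2[q^{-1}Y_{i-1}]&&=q^{-3/8}\Sigma_2[B_i(4)].
\end{alignat*}
Thus $g^\vee_\ell=q^{s^2/88}(P_s+P_s^*)$ with $s=-2,6,1,3,4$ in turn. The subscript of $X$ or $Y$ is the index $i$ of $G$, so the parity conditions defining $V$ select exactly $P_s$. In each case $s\equiv-2e_\ell$ and $5s\equiv e_\ell\pmod{11}$. The formulas for $V$ and $V^*$ follow from \eqref{P}.

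(2) \emph{The vector $U^*$.} By definition $U_\ell(2\tau)=q^{(e_\ell^2-11)/88}u_\ell(q)$ for a power series $u_\ell$. In each of its terms the exponent of $q$ has the parity of the index $i$. Hence
\begin{equation}\label{Ustar}
U_\ell^*(2\tau)=(-1)^{(e_\ell^2-1)/8}\,q^{(e_\ell^2-11)/88}\,u_\ell(-q),
\end{equation}
the signs being $+,-,-,+,+$. Let
\[
H(a,h,w):=\sum_{i,j,k\ge0}\frac{(-1)^iq^{i^2+2j^2+4k^2+2ik+4jk+2(ai+hj+wk)}}{(q^2;q^2)_i(q^2;q^2)_j(q^4;q^4)_k},
\]
and put $\kappa:=(q;q^2)_\infty/Y_0=q^{1/8}\wf_1(2\tau)/\wf_2(2\tau)$. By \eqref{XY},
\[
\frac{(q^{2k+1};q^2)_\infty}{(q^4;q^4)_k}=\kappa Y_{2k},\qquad\frac{(q^{2k+3};q^2)_\infty}{(q^4;q^4)_k}=\kappa X_{2k+1}.
\]
Summing over $i$ by Euler's identity and over $j$ by \eqref{shift}, we find
\[
H(0,h,w)=\kappa\sum_{k\ge0}q^{(2w-4h)k-h^2}Y_{2k}\,\phi_{2k+h}.
\]
The same formula holds for $H(1,h,w)$ with $X_{2k+1}$ in place of $Y_{2k}$. Also, the shifts $j\mapsto j+1$ and $i\mapsto i+1$ give
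\[
H(0,0,1)-H(0,1,1)=q^2H(0,2,3),\qquad H(0,2,3)-H(1,2,3)=-qH(1,2,4).
\]
With Lemma \ref{lem-seed}, these relations yield
\begin{align*}
u_1(-q)&=H(0,0,0)=\kappa P_1^*,\\
u_2(-q)&=H(0,0,1)=\kappa P_3^*,\\
u_3(-q)&=H(0,1,1)+q^2H(1,2,3)=H(0,0,1)+q^3H(1,2,4)=-\kappa P_5^*,\\
u_4(-q)&=H(0,1,2)=\kappa q^{-3/8}P_4^*,\\
u_5(-q)&=H(1,1,2)=-\kappa q^{-7/8}P_2^*.
\end{align*}
So $U^*_\ell(2\tau)=\kappa q^{-1/8}q^{s^2/88}P_s^*$ with $s=1,-3,5,4,-2$ in turn. Here $s\equiv e_\ell\pmod{11}$, and \eqref{P} gives the formula for $U^*$.

(3) \emph{The vector $U$.} By \eqref{Ustar} and \eqref{chi}, the formula just proved says that
\[
u_\ell(-q)=\frac{(q;q^2)_\infty}{J_2}\sum_{n\equiv e_\ell\ (\mathrm{mod}\ 22)}\chi_4(n)\,(-q)^{(n^2-e_\ell^2)/88}.
\]
The exponents are integers. Changing $q$ to $-q$ gives the formula for $U_\ell(2\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-prod}]
Let $e$ be odd with $|e|<11$, and let $a=(11-|e|)/2$. Putting $n=22k+e$ and using \eqref{chi} and the triple product, we get
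\[
\theta_{4,e}(4\tau)=\chi_4(e)\,q^{e^2/22}\,T_a(q^4),\qquad\theta_{8,e}(2\tau)=\chi_8(e)\,q^{e^2/88}\,T_a(-q).
\]
We have $\chi_4(e_\ell)=1$. The classes $-2e_\ell$ are represented by $9,-5,1,3,-7$, where $\chi_8=1$. Furthermore $\wf(2\tau)/\eta(2\tau)=q^{-1/8}/J_{1,4}$ and $\wf_2(2\tau)/\eta(2\tau)=1/J_{2,4}$. The first five identities are therefore the components of $g^\vee=V+V^*$.

By \eqref{XYrec}, the left side of \eqref{companion} is $\Sigma_2[X_{i-1}+q^{i+1}Y_i]=q\Sigma_2[B_i(-5)]$. The right sides of \eqref{P} depend only on $s$ modulo $11$, so $\Sigma_2[B_i(-5)]=q^{1/8}\Sigma_2[B_i(6)]$. This proves \eqref{companion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tran}]
We have $2\tau'=-1/\tau$ and $4\tau'=-1/(\tau/2)$. By Theorem \ref{thm-UV}, \eqref{Weber} and Lemma \ref{lem-theta},
\begin{align*}
V_j(\tau')&=\frac{\wf(\tau)}{\sqrt{-\ii\tau}\,\eta(\tau)}\,\theta_{4,e_j}\Big(-\frac1{\tau/2}\Big)=\sum_{\ell=1}^5S_{j\ell}U_\ell(\tau),\\
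V_j^*(\tau')&=\frac{\wf_1(\tau)}{\sqrt{-2\ii\tau}\,\eta(\tau)}\,\theta_{8,-2e_j}\Big(-\frac1\tau\Big)=\sum_{\ell=1}^5S_{j\ell}U^*_\ell(\tau).
\end{align*}
Their sum is $g^\vee(\tau')=2Sg(\tau)$. The other three formulas follow because $\tau\mapsto\tau'$ is an involution and $S^{-1}=2S$.
\end{proof}

\subsubsection{Examples 7 and 8}
The quadratic form of Example 8 exceeds that of Example 1 by $i^2/4$. We sum over $k$ and $j$ as before and use case (II) of Lemma \ref{lem-seed}. In the order of Table \ref{tab}, the four sums are
\[
q^{1/8}\Sigma_2[B_i(2)],\quad\Sigma_2[B_i(3)],\quad\Sigma_2[B_i(1)],\quad q^{-1}\Sigma_2[B_{i-1}(3)]=q^{-1/8}\Sigma_2[B_i(4)].
\]
Corollary \ref{cor-mod} applies to each of them.

For Example 7, summing over $i$, then $k$, then $j$ gives, for $|u|,|v|<1$,
\begin{align*}
\sum_{i,j,k\ge0}\frac{q^{2jk}u^{i+2j}v^{i+2k}}{(q;q)_i(q^2;q^2)_j(q^2;q^2)_k}
&=\frac{(u^2v^2;q^2)_\infty}{(uv;q)_\infty(u^2,v^2;q^2)_\infty}=\frac{(-uv;q)_\infty}{(u^2,v^2;q^2)_\infty}\\
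&=\sum_{i,j,k\ge0}\frac{q^{\binom i2}u^{i+2j}v^{i+2k}}{(q;q)_i(q^2;q^2)_j(q^2;q^2)_k}.
\end{align*}
Comparing coefficients, we may replace $2jk$ by $\binom i2$ in any exponent whose other terms depend only on $i+2j$ and $i+2k$. The vectors of Example 7 satisfy $b_1+b_2=2b_3$, so this applies to them. It turns the three sums into those of Example 8 with $b=(0,0,-\frac12)$, $(1,0,0)$ and $(1,2,1)$.

\subsection{Examples 2, 9 and 11}
With $n=i+2j$, each exponent is $\binom i2$ plus a function of $n$ and $k$. Thus \eqref{fin1} leaves a double sum with denominator $(q;q)_n(q^2;q^2)_k$.

In Examples 2 and 9 we sum over $k$ by \eqref{XY} and rename $n$ as $i$. The three sums of Example 2 become
\[
\Sigma_1[X_i],\qquad\Sigma_1[Y_i],\qquad\Sigma_1[q^iY_i],
\]
and those of Example 9 become
\[
\Sigma_1[q^{i^2/4-i/2}X_i],\qquad\Sigma_1[q^{i^2/4-i}Y_i],\qquad\Sigma_1[q^{i^2/4}Y_i].
\]
These are covered by Corollary \ref{cor-mod} in cases (I) and (II), respectively.

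In Example 11 the remaining exponent is $\binom n2+(n+2k)^2+\epsilon(n+2k)$. A second use of \eqref{fin1}, followed by \eqref{RR}, gives $f_b=J_{2-\epsilon,5}/J_1$.

\subsection{Examples 3 and 6}
In Example 3 the sum over $k$ is $(-q^{2j+2};q^2)_\infty$. Hence, by \eqref{fin3} and \eqref{RR},
\[
f_b=(-q^2;q^2)_\infty\sum_{n\ge0}q^{n^2+2\epsilon n}\sum_{i+2j=n}\frac{q^{\binom i2}}{(q;q)_i(q^4;q^4)_j}=\frac{J_{3-2\epsilon,8}}{J_1}.
\]
In Example 6 put $n=j+k$ and sum over $i$. The same two formulas give
\begin{align*}
f_b&=\sum_{n\ge0}q^{4n^2+4\epsilon n}(-q^{2n+1};q)_\infty\frac{(-q;q^2)_n}{(q^2;q^2)_n}\\
&=(-q;q)_\infty\sum_{n\ge0}\frac{q^{4n^2+4\epsilon n}}{(q^4;q^4)_n}=\frac{J_2J_{8-4\epsilon,20}}{J_1J_4}.
\end{align*}

\subsection{Example 4}
Write
\[
[u,v,w]:=\sum_{i,j,k\ge0}\frac{q^{(i+j)^2+(j+k)^2+k^2+ui+vj+wk}\,x^{i+2j+2k}}{(q;q)_i(q^2;q^2)_j(q^2;q^2)_k}.
\]
We reprove \cite[Theorem 1.3]{WW}. By \eqref{AG}, its case $x=1$ evaluates the three sums of this example as $J_{4,9}/J_1$, $J_{2,9}/J_1$ and $J_{1,9}/J_1$.

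\begin{theorem}
We have $[0,1,0]=Q_{4,4}(x)$, $[0,1,2]=Q_{4,2}(x)$ and $[1,3,2]=Q_{4,1}(x)$.
\end{theorem}
\begin{proof}
Replacing $x$ by $xq$ adds $(1,2,2)$ to $(u,v,w)$. Shifting $i$, $j$ or $k$ by one gives
\begin{align*}
[u,v,w]&=[u+1,v,w]+xq^{u+1}[u+2,v+2,w]\tag{$i$}\\
&=[u,v+2,w]+x^2q^{v+2}[u+2,v+4,w+2]\tag{$j$}\\
&=[u,v,w+2]+x^2q^{w+2}[u,v+2,w+4].\tag{$k$}
\end{align*}
Set $L_1=[1,3,2]$, $L_2=[0,1,2]$, $L_3=[1,1,0]+xq[2,3,2]$ and $L_4=[0,1,0]$. Then $L_1(x)=L_4(xq)$. Applying the rules ($i$) then ($j$), ($i$) then ($k$), and ($k$) then ($i$), respectively, we get
\begin{align*}
L_2&=[1,3,2]+x^2q^3[3,5,4]+xq[2,3,2]=L_1(x)+xqL_3(xq),\\
L_4&=[1,1,0]+xq[2,3,2]+x^3q^3[2,5,4]=L_3(x)+(xq)^3L_1(xq),\\
L_4&=[0,1,2]+x^2q^2[1,3,4]+x^3q^3[2,5,4].
\end{align*}
The last two lines show that $L_3(x)=L_2(x)+(xq)^2L_2(xq)$. So the $L_a$ satisfy the system \eqref{AG} with $k=4$. Like the $Q_{4,a}$, they are power series in $x$ with constant term $1$.

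Such a solution is unique. Indeed, let $c_a$ be the coefficient of $x^n$ in its $a$th member, where $n\ge1$. The equations with $a=2,3,4$ express $c_4-c_1$ through coefficients of lower powers of $x$. The equation with $a=1$ says that $c_1=q^nc_4$. This determines $c_4$, and then every $c_a$.
\end{proof}

\subsection{Example 5}
For a function $R(z)=\sum_{n\ge0}r_nz^n$ holomorphic near $0$, let $\LL(R):=\sum_{n\ge0}q^{n^2}r_n$. Then
\begin{equation}\label{Lshift}
\LL\big(zR(z)\big)=q\,\LL\big(R(q^2z)\big).
\end{equation}
By Euler's identities, the sums of this example are
\[
f_b=\LL(R_b),\qquad R_b(z):=\frac{(-q^{b_3+1/2}z;q)_\infty(-q^{b_1+1}z;q^2)_\infty}{(q^{b_2}z^2;q^2)_\infty}.
\]
Define
\[
E_x(z):=\frac{(-x^2q^2z;q^2)_\infty}{(xz;q)_\infty},\qquad\Phi(x):=\LL(E_x),\qquad W(x):=\LL\Big(\frac{zE_x(z)}{1+z}\Big).
\]
The coefficients of $z^n$ here are polynomials in $x$. They grow at most exponentially in $n$, locally uniformly in $x$, so $\Phi$ and $W$ are entire. The first formula below is due to Cao and Wang \cite{CW}. We have not seen the second elsewhere.

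\begin{lemma}\label{lem-mixed}
We have $\Phi(x)=(-xq;q)_\infty$ and
\[
2(1+x)W(x)=(-xq;q)_\infty-\frac{J_1^2}{J_2}\,(xq;q)_\infty.
\]
\end{lemma}
\begin{proof}
Both formulas come from
\begin{equation}\label{E}
(1-xz)E_x(z)=(1+x^2q^2z)E_{xq}(z).
\end{equation}
First, \eqref{E} implies
\[
E_x(z)-E_{xq}(z)=x(1+xq^2)\,z\,\frac{(-x^2q^4z;q^2)_\infty}{(xz;q)_\infty}.
\]
By \eqref{Lshift}, therefore, $\Phi(x)-\Phi(xq)=xq(1+xq^2)\Phi(xq^2)$. Together with $\Phi(0)=1$, this determines the Taylor coefficients of $\Phi$. The product $(-xq;q)_\infty$ satisfies the same conditions, so it equals $\Phi(x)$.

Next divide \eqref{E} by $1+z$ and apply $\LL$. The result is
\[
\Phi(x)-(1+x)W(x)=\Phi(xq)-(1-x^2q^2)W(xq).
\]
Double this and subtract $\Phi(x)=(1+xq)\Phi(xq)$. For $\Delta(x):=\Phi(x)-2(1+x)W(x)$ we obtain
\[
\Delta(x)=(1-xq)\Delta(xq).
\]
Iteration gives $\Delta(x)=(xq;q)_\infty\Delta(0)$. Finally, $\Delta(0)=1+2\sum_{n\ge1}(-1)^nq^{n^2}=J_1^2/J_2$ by the triple product.
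\end{proof}

To simplify $R_b$ we use $(z^2;q^2)_\infty=(z,-z;q)_\infty$ and $(-z;q)_\infty=(-z,-qz;q^2)_\infty$.

(1) We have $R_{(1,0,1/2)}(z)=E_1(z)/(1+z)$ and $R_{(3,4,5/2)}(z)=R_{(1,0,1/2)}(q^2z)$. Hence, by \eqref{Lshift},
\[
f_{(1,0,1/2)}=\Phi(1)-W(1),\qquad f_{(3,4,5/2)}=q^{-1}W(1).
\]
Lemma \ref{lem-mixed} gives $\Phi(1)=J_2/J_1$ and $4W(1)=J_2/J_1-J_1^3/J_2$, which proves \eqref{mixed}. The forms of weights $0$ and $1$ in Theorem \ref{thm-main} are multiples of $\eta(2\tau)/\eta(\tau)$ and $\eta(\tau)^3/\eta(2\tau)$.

(2) For $b=(-1,-2,-\frac32)$, $(0,-1,-1)$, $(-1,0,\frac12)$ and $(1,0,-\frac12)$ we have $R_b=E_x$ with $x=q^{-1}$, $q^{-1/2}$, $1$ and $1$, respectively. Thus $f_b=(-xq;q)_\infty$.

(3) Put $\epsilon=0$ for $b=(0,0,-\frac12)$, and $\epsilon=1$ for $b=(0,2,\frac32)$ and $(2,2,\frac12)$. Then $R_b(z)=(-q^{1+2\epsilon}z;q^2)_\infty/(q^\epsilon z;q)_\infty$. Expanding both products shows that $f_b$ is the sum \eqref{Br}.

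(4) For $b=(0,0,0)$ we have $R_b(z)=(-q^{1/2}z;q)_\infty/\big((z;q)_\infty(-z;q^2)_\infty\big)$. Therefore
\[
f_b=\sum_{i\ge0}\frac{(-q^{1/2};q)_i}{(q;q)_i}\sum_{j\ge0}\frac{(-1)^jq^{(i+j)^2}}{(q^2;q^2)_j}
=(q;q^2)_\infty\sum_{i\ge0}\frac{q^{i^2}}{(q^{1/2};q^{1/2})_{2i}}.
\]
By Euler's identity, the last sum is the mean of the two products $(\pm q^{1/4};q^{1/2})_\infty$. So $f_b=\frac12q^{5/96}\,\wf_1(2\tau)\big(\wf(\tau/2)+\wf_1(\tau/2)\big)$.

\subsection{Examples 10, 12, 13, 14 and 15}
For $b=\langle u,v\rangle$, formula \eqref{fin2} with $n=j+k$ gives
\[
f_b=\sum_{i,n\ge0}\frac{q^{C(i,n)+un+vi}}{(q;q)_i(q;q)_n}.
\]
In Examples 10, 12, 13, 14 and 15, respectively, $C(i,n)$ is
\begin{gather*}
\tfrac12i^2+in+n^2,\qquad\tfrac34i^2+in+n^2,\qquad(i+n)^2+i^2,\\
\tfrac12i^2+in+2n^2,\qquad(i+n)^2+n^2.
\end{gather*}

In Examples 13 and 15 these sums are $Q_{3,3}(1)$, $Q_{3,2}(1)$ and $Q_{3,1}(1)$, and \eqref{AG} evaluates them.

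In Examples 10 and 14 with $v=\frac12$, the sum over $i$ is $(-q;q)_\infty/(-q;q)_n$. Euler's identity then gives $f_b=(-q;q)_\infty(-q^{1+u};q^2)_\infty$ in Example 10. In Example 14 we have $u=2\epsilon$, and \eqref{RR} gives $f_b=J_{4-2\epsilon,10}/J_1$.

In Example 10 with $u=v=\epsilon$, the exponent in $f_b(q^2)$ is $(i+n)^2+2\epsilon(i+n)+n^2$. By \eqref{fin3} and \eqref{RR}, $f_b(q^2)=J_{3-2\epsilon,8}/J_{1,4}$.

In Example 12 we have $2C(i,n)=\frac12i^2+(i^2+2in+2n^2)$. By \eqref{shift} and case (III) of Lemma \ref{lem-seed}, the three series $f_b(q^2)$ are
\[
\Sigma_2[B_i(2)],\qquad\Sigma_2[B_i(1)],\qquad q^{-1}\Sigma_2[B_{i-1}(2)]=q^{-1/6}\Sigma_2[B_i(3)].
\]
Corollary \ref{cor-mod} applies to them. This completes the proof of Theorem \ref{thm-main}.

\medskip
We close with a remark on the form of the evaluations. For Examples 2, 7, 8, 9 and 12, formula \eqref{master} gives each sum explicitly in terms of theta series, and the exponent $c$ can be read off from it. In \cite{WW} some of these sums are written as single infinite products. The three theorems do not need that further form, and we have not rederived it.

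\end{document}
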